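\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Gaussian projections in the convex order]{Wasserstein projections in the convex order: a short proof of the Gaussian characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

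\begin{abstract}
Alfonsi and Jourdain described the two quadratic Wasserstein projections in the convex order between Gaussian distributions by means of a suitable orthonormal basis. We give a short proof of their theorem, which makes no distinction between singular and non singular covariance matrices. The basis comes from a fixed point of an explicit map. In this basis, both projections are identified by the triangle inequality, applied to one coordinate at a time. The proof also shows that the sum of the covariance matrices of the two projections is the sum of those of the two given distributions.
\end{abstract}

\maketitle

Let $\cP_2(\R^d)$ be the set of probability measures on $\R^d$ with a finite second moment. It carries the quadratic Wasserstein distance, defined by
\[
\cW_2^2(\mu,\nu)=\min_{U\sim\mu,\;V\sim\nu}\E[|U-V|^2]
\]
(the minimum is attained, see \cite[Theorem 4.1]{Vil}), and the convex order: $\mu\le_{cx}\nu$ means that $\int\varphi\,d\mu\le\int\varphi\,d\nu$ for every convex $\varphi:\R^d\to\R$. Given $\mu,\nu\in\cP_2(\R^d)$, we call \emph{backward} and \emph{forward projections} the respective minimizers of
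\[
\inf_{\eta\in\cP_2(\R^d):\,\eta\le_{cx}\nu}\cW_2(\mu,\eta)
\qquad\mbox{and}\qquad
\inf_{\eta\in\cP_2(\R^d):\,\mu\le_{cx}\eta}\cW_2(\nu,\eta).
\]
Alfonsi, Corbetta and Jourdain \cite{ACJ} studied both problems and proved that they have the same value. The backward problem is a form of the barycentric transport problem of Gozlan, Roberto, Samson and Tetali \cite{GRST}. Gozlan and Juillet \cite{GJ} showed that its solution is the image of $\mu$ by the $1$-Lipschitz gradient of a convex function. Kim and Ruan \cite{KR} developed the duality theory of both problems and related their optimal maps.

For Gaussian $\mu$ and $\nu$, the projections were characterized by Alfonsi and Jourdain in \cite[Theorem 4.1]{AJ}. Particular cases were found independently by Gozlan, Le Gouic and Samson \cite{GLS}. The proof in \cite{AJ}, the only one we know for the general statement, starts by reducing both problems to Gaussian competitors. For positive definite covariance matrices, it then uses the explicit formula for $\cW_2$ between Gaussian distributions, the derivative and the convexity of this formula, and a theorem of \cite{AJcor} on shared correlation matrices. Singular matrices are reached through two approximation arguments, one of which needs the continuity of the backward projection. The forward projection is finally identified through the equality of the two values proved in \cite{ACJ}.

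The proof given here uses none of these ingredients. Apart from elementary linear algebra and probability, it needs only the existence of optimal couplings and Brouwer's theorem \cite{Bro}: a continuous map from a non-empty compact convex subset of a finite dimensional space to itself has a fixed point.

Two of its ideas have predecessors. First, composing with the projection on a convex set in order to turn a variational inequality into a fixed point problem is the classical way to prove the theorem of Hartman and Stampacchia \cite{HS}. We apply it to the polynomial map $T\mapsto\Sigma_\nu-T\Sigma_\mu T$, which makes sense for all covariance matrices $\Sigma_\mu,\Sigma_\nu$. In the positive definite case, the conditions that result are those derived by differentiation in the proof of \cite[Proposition 4.9]{AJ}. Second, a coordinatewise lower bound and its equality case are used in \cite{AJcor} to compute the distance between two fixed Gaussian distributions. We use a one-sided version of this bound, which is valid for all competitors in both projection problems.

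The first section states the theorem and contains its complete proof. The second section, which is a complement, identifies the relevant bases as the maximizers of an explicit function. This gives a way to avoid Brouwer's theorem as well. Two standard facts are recalled in the appendix.

\medskip
\noindent{\bf Notation:}
\begin{itemize}
\item $\cS_d$, $\cS_d^+$ and $\cO_d$ are the sets of real $d\times d$ matrices that are respectively symmetric, symmetric positive semi-definite and orthogonal. We write $M^*$ for the transpose of $M$, and $M\le N$ when $N-M\in\cS_d^+$.
\item $\Sigma_\eta$ is the covariance matrix of $\eta\in\cP_2(\R^d)$, and $\cN_d(m,\Sigma)$ is the Gaussian distribution with mean $m$ and covariance matrix $\Sigma$.
\item $x\wedge y=\min(x,y)$, $x\vee y=\max(x,y)$ and $x_+=x\vee0$. For a real random variable $Z$, $\|Z\|=\E[Z^2]^{1/2}$.
\end{itemize}

\section{Characterization of the Gaussian projections}

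We fix $\Sigma_\mu,\Sigma_\nu\in\cS_d^+$ and set $\mu=\cN_d(0,\Sigma_\mu)$, $\nu=\cN_d(0,\Sigma_\nu)$. With each $O\in\cO_d$ we associate
\[
A=O^*\Sigma_\mu O,\qquad B=O^*\Sigma_\nu O,\qquad a_i=A_{ii},\qquad b_i=B_{ii},
\]
\[
D=\diag\Big(1\wedge\sqrt{b_1/a_1},\dots,1\wedge\sqrt{b_d/a_d}\Big),\qquad
F(O)=\sum_{i=1}^d\big(\sqrt{a_i}-\sqrt{b_i}\big)_+^2,
\]
where $D_{ii}=1$ when $a_i=0$. Thus $D_{ii}\neq1$ exactly when $a_i>b_i$. We say that $O$ is \emph{admissible} if $DAD\le B$.

\begin{theorem}[Alfonsi and Jourdain]\label{thm}
There exists an admissible $O\in\cO_d$. For any admissible $O$, set $\Sigma_\cI=ODADO^*$ and $\Sigma_\cJ=O\tilde\Sigma_\cJ O^*$, where
\begin{equation}\label{defJ}
(\tilde\Sigma_\cJ)_{ij}=
\begin{cases}
A_{ij}&\mbox{if }b_ib_j=0,\\
B_{ij}/(D_{ii}D_{jj})&\mbox{if }b_ib_j>0.
\end{cases}
\end{equation}
Then the following assertions hold.
\begin{enumerate}
\item[(i)] $\cN_d(0,\Sigma_\cI)$ is the unique backward projection.
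\item[(ii)] $\cN_d(0,\Sigma_\cJ)$ is a forward projection. Every forward projection is centered with covariance matrix $\Sigma_\cJ$, so that no other one is Gaussian.
\item[(iii)] $\cW_2^2(\mu,\cN_d(0,\Sigma_\cI))=F(O)=\cW_2^2(\nu,\cN_d(0,\Sigma_\cJ))$.
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item In \cite{AJ}, the matrices $\Sigma_\cI$ and $\Sigma_\cJ$ are called $\cI_2(\Sigma_\mu,\Sigma_\nu)$ and $\cJ_2(\Sigma_\nu,\Sigma_\mu)$. Theorem~\ref{thm} is \cite[Theorem 4.1]{AJ}, together with the existence and uniqueness statements from \cite[Propositions 3.1 and 3.2]{AJ} that give a meaning to this notation.
\item The proof yields the identity
\begin{equation}\label{sum}
\Sigma_\cI+\Sigma_\cJ=\Sigma_\mu+\Sigma_\nu,
\end{equation}
whose trace appears in \cite[Remark 4.2]{AJ}.
\item Non zero means $m_\mu,m_\nu$ are handled by translation. Indeed, the competitors have mean $m_\nu$ in the backward problem and $m_\mu$ in the forward one, and centering lowers each squared distance by $|m_\mu-m_\nu|^2$.
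\end{itemize}
\end{remark}

\subsection{Existence of an admissible matrix}

\begin{proposition}\label{prop_exist}
There exists $O\in\cO_d$ such that $B-DAD$ is diagonal with non-negative entries. In particular, $O$ is admissible.
\end{proposition}

\begin{proof}
Let $f(s)=s_+\wedge1=\frac12(1+|s|-|s-1|)$. For $S\in\cS_d$, let $f(S)$ be obtained by applying $f$ to the eigenvalues of $S$ while keeping its eigenvectors. The map
\[
S\mapsto f(S)=\tfrac12\Big(I_d+(S^2)^{1/2}-((S-I_d)^2)^{1/2}\Big)
\]
is continuous, with values in the compact convex set $\cK=\{T\in\cS_d:0\le T\le I_d\}$. By Brouwer's theorem, there is $T\in\cK$ such that
\[
T=f(S),\qquad\mbox{where }S=T+\Sigma_\nu-T\Sigma_\mu T.
\]
Choose $O\in\cO_d$ with $O^*SO=\diag(s_1,\dots,s_d)$. Then $\Delta:=O^*TO$ is diagonal with entries $t_i=f(s_i)$, and the definition of $S$ reads
\begin{equation}\label{fixed}
B-\Delta A\Delta=\diag(s_1-t_1,\dots,s_d-t_d).
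\end{equation}
In particular, $b_i-t_i^2a_i=s_i-t_i$. If $s_i$ were negative, we would get $t_i=0$ and $s_i=b_i\ge0$, a contradiction. Hence $t_i=s_i\wedge1$. The entries of \eqref{fixed} are therefore non-negative, and
\[
t_i^2a_i\le b_i,\qquad\mbox{with equality if }t_i<1.
\]
When $a_i>0$, this means that $t_i=D_{ii}$. When $a_i=0$, the $i$-th row and column of $A$ vanish by Lemma~\ref{lem_zero}. In all cases $\Delta A\Delta=DAD$, and \eqref{fixed} gives the conclusion.
\end{proof}

\subsection{A coordinatewise lower bound}

\begin{lemma}\label{lem_bound}
Let $O\in\cO_d$, and let $U,V$ be square integrable random vectors such that $\E[U_i^2]\ge a_i$ and $\E[V_i^2]\le b_i$ for all $i$. Then $\E[|U-V|^2]\ge F(O)$, with equality if and only if
\begin{equation}\label{eqcase}
V=DU\mbox{ a.s.}\qquad\mbox{and}\qquad\E[U_i^2]=a_i\mbox{ whenever }a_i>b_i.
\end{equation}
\end{lemma}

\begin{proof}
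We compare the two sides term by term. If $a_i\le b_i$, the bound is $\|U_i-V_i\|\ge0$, with equality if and only if $V_i=U_i=D_{ii}U_i$. If $a_i>b_i$, then
\[
\|U_i-V_i\|\ge\|U_i\|-\|V_i\|\ge\sqrt{a_i}-\sqrt{b_i}>0.
\]
The first inequality is an equality if and only if $V_i=cU_i$ for some $c\in[0,1]$. The second one is an equality if and only if $\|U_i\|=\sqrt{a_i}$ and $\|V_i\|=\sqrt{b_i}$. Together, these conditions amount to $\|U_i\|=\sqrt{a_i}$ and $V_i=D_{ii}U_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm}}

Admissible matrices exist by Proposition~\ref{prop_exist}. Let $O$ be any of them. The map $x\mapsto O^*x$ preserves $\cW_2$ and the convex order, so we may assume that $O=I_d$, $\mu=\cN_d(0,A)$ and $\nu=\cN_d(0,B)$. We write $F=F(O)$. By Lemma~\ref{lem_cx}, all the competitors $\eta$ below are centered.

\medskip
\noindent{\bf The backward projection.}
Let $\eta\le_{cx}\nu$, so that $\Sigma_\eta\le B$. Apply Lemma~\ref{lem_bound} to an optimal coupling $(U,V)$ of $\mu$ and $\eta$. We get $\cW_2^2(\mu,\eta)\ge F$, and equality forces $V=DU$, hence $\eta=\cN_d(0,DAD)$.

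Conversely, $\cN_d(0,DAD)\le_{cx}\nu$ by admissibility and Lemma~\ref{lem_cx}. For $U\sim\mu$, the coupling $(U,DU)$ of $\mu$ and $\cN_d(0,DAD)$ satisfies \eqref{eqcase}, so its cost is $F$. This proves (i) and the first equality in (iii).

\medskip
\noindent{\bf The forward projection.}
Since $D_{ii}=1$ unless $a_i>b_i$, Lemma~\ref{lem_zero} shows that
\begin{equation}\label{DND}
DND=N\quad\mbox{for every }N\in\cS_d^+\mbox{ such that }N_{ii}=0\mbox{ whenever }a_i>b_i.
\end{equation}
Set $M=B-DAD\in\cS_d^+$. We have $M_{ii}=(b_i-a_i)_+$, so \eqref{DND} applies to $M$ and gives
\begin{equation}\label{BAM}
B=D(A+M)D.
\end{equation}
If $b_ib_j>0$, then $D_{ii}D_{jj}>0$ and \eqref{BAM} yields $(A+M)_{ij}=B_{ij}/(D_{ii}D_{jj})$. If $b_ib_j=0$, then $M_{ii}M_{jj}=0$, so that $M_{ij}=0$ by Lemma~\ref{lem_zero}. Comparing with \eqref{defJ}, we find $\tilde\Sigma_\cJ=A+M$, which is \eqref{sum}.

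Let now $\mu\le_{cx}\eta$, so that $N:=\Sigma_\eta-A\in\cS_d^+$. Apply Lemma~\ref{lem_bound} to an optimal coupling $(U,V)$ of $\eta$ and $\nu$. We get $\cW_2^2(\nu,\eta)\ge F$. Equality forces $V=DU$ and $N_{ii}=0$ whenever $a_i>b_i$. In that case, \eqref{DND} gives
\[
B=D(A+N)D=DAD+N,
\]
so that $N=M$ and $\Sigma_\eta=A+M$.

Conversely, $\mu\le_{cx}\cN_d(0,A+M)$ by Lemma~\ref{lem_cx}. For $U\sim\cN_d(0,A+M)$, we have $DU\sim\nu$ by \eqref{BAM}. The coupling $(U,DU)$ satisfies \eqref{eqcase}, so its cost is $F$. This proves (ii) and the second equality in (iii).\qed

\begin{remark}
When $D$ is invertible, for instance when $\Sigma_\nu$ is positive definite, the relation $V=DU$ determines the law of $U$. The forward projection is then unique in $\cP_2(\R^d)$. In general, non Gaussian forward projections may exist, and we refer to \cite[Proposition 3.3]{AJ} for the exact criterion.
\end{remark}

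\section{Further results on the admissible matrices}

The next statement is the analogue for projections of the maximum formula for the distance between two Gaussian distributions in \cite{AJcor}.

\begin{proposition}\label{prop_max}
A matrix $O\in\cO_d$ is admissible if and only if it maximizes $F$. In particular, both squared projection distances are equal to $\max_{\cO_d}F$.
\end{proposition}

The continuous function $F$ has a maximizer on the compact set $\cO_d$, and the proof below that maximizers are admissible uses nothing from the first section. It can therefore replace Proposition~\ref{prop_exist}, and with it Brouwer's theorem, in the proof of Theorem~\ref{thm}. The function $\Psi$ that it involves is classical: its infimum over all positive definite matrices gives the distance between two Gaussian distributions, see \cite{BJL}. The constraint $T\le I_d$ reflects the Lipschitz property found in \cite{GJ}.

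\begin{proof}
Let $O$ maximize $F$. After a change of basis, we may assume that $O=I_d$. For $T$ positive definite with $T\le I_d$, set $\Psi(T)=\tr(TA+T^{-1}B)$. For $a,b\ge0$ and $t\in(0,1]$, we have
\begin{equation}\label{scalar}
ta+b/t\ge a+b-\big(\sqrt a-\sqrt b\big)_+^2.
\end{equation}
Indeed, this reads $ta+b/t\ge2\sqrt{ab}$ when $a\ge b$, and $(1-t)(b/t-a)\ge0$ when $a<b$. Computing the trace in an orthonormal eigenbasis $Q\in\cO_d$ of $T$, we deduce that
\[
\Psi(T)\ge\tr(A+B)-F(Q)\ge\tr(A+B)-F(I_d)=:m.
\]
Let $D_n$ be diagonal with entries $D_{ii}\vee\frac1n$. Then $\Psi(D_n)\to m$. Indeed, for $(a,b)=(a_i,b_i)$, \eqref{scalar} is an equality at $t=D_{ii}$ if $D_{ii}>0$. If $D_{ii}=0$, then $b_i=0$ and it becomes an equality in the limit $t\to0$.

For $x\in\R^d$, the matrix
\[
T_n=(D_n^{-1}+xx^*)^{-1}=D_n-\frac{D_nxx^*D_n}{1+x^*D_nx}
\]
is positive definite and satisfies $T_n\le I_d$. Therefore
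\[
m\le\Psi(T_n)=\Psi(D_n)+x^*Bx-\frac{x^*D_nAD_nx}{1+x^*D_nx}.
\]
Letting $n\to\infty$ gives $x^*DADx\le(1+x^*Dx)\,x^*Bx$. We replace $x$ by $\varepsilon x$, divide by $\varepsilon^2$ and let $\varepsilon\to0$ to obtain $DAD\le B$.

Thus maximizers are admissible. By Theorem~\ref{thm}, $F$ takes the same value at all admissible matrices, namely the squared projection distance. This value is then $\max_{\cO_d}F$, which gives the converse.
\end{proof}

\appendix

\section{Technical results}

\begin{lemma}\label{lem_zero}
If $N\in\cS_d^+$ and $N_{ii}=0$, then the $i$-th row and column of $N$ vanish.
\end{lemma}

\begin{proof}
The principal minors of order two are non-negative, so that $N_{ij}^2\le N_{ii}N_{jj}=0$.
\end{proof}

\begin{lemma}\label{lem_cx}
If $\alpha,\beta\in\cP_2(\R^d)$ satisfy $\alpha\le_{cx}\beta$, then they have the same mean and $\Sigma_\alpha\le\Sigma_\beta$. The converse holds when $\alpha$ and $\beta$ are Gaussian.
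\end{lemma}

\begin{proof}
Test the convex order against $x\mapsto\pm u^*x$ and $x\mapsto(u^*x)^2$, for $u\in\R^d$. For the converse, take independent $X\sim\alpha$ and $Z\sim\cN_d(0,\Sigma_\beta-\Sigma_\alpha)$. Then $X+Z\sim\beta$, and $\E[\varphi(X)]\le\E[\varphi(X+Z)]$ for convex $\varphi$ by Jensen's inequality.
\end{proof}

\end{document}
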